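# Elementary proofs of two theorems on the extension of bilinear forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castillo, Defant, García, Pérez-García and Suárez showed that a Banach space has type $2-\varepsilon$ for every $\varepsilon>0$ if bilinear forms extend from all its subspaces. They also showed that it is isomorphic to a Hilbert space if the extensions can be chosen linearly and continuously. We give short, self-contained proofs of both results. The first replaces the Maurey–Pisier and Krivine theorems by a recursion for type constants. The second replaces Dvoretzky's theorem by linear algebra.

## 1. Introduction

Scalars are $\mathbb K=\mathbb R$ or $\mathbb C$. Subspaces are closed, and operators and bilinear forms are bounded. We write $|\cdot|$ for the norm of $\ell_2^n$, $(\delta_i)$ for its standard basis, and $(\varepsilon_j)$ for independent random signs. A Banach space has *type $p$* if, for some $\tau$ and all finite families $(x_j)$,
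$$\Big(\mathbb E\Big\|\sum\varepsilon_jx_j\Big\|^2\Big)^{1/2}\le \tau\Big(\sum\|x_j\|^p\Big)^{1/p}.$$

The paper [3] has two principal results: its Theorem 1, and its Theorem 3 together with the consequence for Aron–Berner extensions. We prove both in full.

**Theorem A.** *Let $X$ be a Banach space.*

1. *If $X$ has type 2, every bilinear form on every subspace of $X$ extends to $X$.*
2. *If every bilinear form on every subspace of $X$ extends to $X$, then $X$ has type $p$ for all $1\le p<2$. In particular, $X$ contains no uniform copies of $\ell_p^n$ for any such $p$.*

**Theorem B.** *For a Banach space $X$ the following are equivalent.*

- (a) *$X$ is isomorphic to a Hilbert space.*
- (b) *Every subspace $Y$ admits an Aron–Berner extension: a bounded linear map assigning to each bilinear form on $Y$ an extension to $X$.*
- (c) *Every subspace $Y$ is locally complemented: there are uniformly bounded operators $r_G:G\to Y$, one for each finite-dimensional $G\subset X$, that fix $G\cap Y$ pointwise.*
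- (d) *For every subspace $Y$ there is an operator $\Phi:Y^*\to X^*$ with $(\Phi f)|_Y=f$.*

### Previous proofs

Part (1) of Theorem A is due to Maurey [12]. The proof of part (2) in [3] finds copies of $\ell_p^n$ by the Maurey–Pisier theorem [13], which rests on Krivine's theorem [10]. It then uses the uncomplemented Hilbertian subspaces of $L_p$ constructed in [2]. A second route, in [3, Proposition 3] and the survey [15], passes through the Milman–Pisier theory of weak type 2 [14].

Theorem B essentially goes back to Fakhoury [6]; see also Fernández-Unzueta and Prieto [7]. The proof in [3] reduces it to the local form of the Lindenstrauss–Tzafriri complemented subspace theorem [11], whose proof uses Dvoretzky's theorem. The recent treatment [16] makes the same reduction.

### What is new

- **Theorem A(2).** We prove directly that the type 2 constants on $n$ vectors of a finite-codimensional subspace satisfy $\tau_{Nn}\le C'(1+\log N)^2\tau_n+D_N$. The proof uses a variance bound, a volume estimate and a trace identity. No Ramsey argument or copy of $\ell_p^n$ is needed.
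- **Theorem B.** The Lindenstrauss–Tzafriri argument projects onto the graph of an operator. We show that the same device also *produces* the Euclidean subspaces that their argument needs. This gives a proof of their theorem without Dvoretzky's theorem and without probability.

Every lemma used is proved below. Beyond elementary probability and linear algebra, we use only the Hahn–Banach theorem, the open mapping theorem and compactness. Lemmas 1–5 and the Gaussian idea in Section 4 are classical, and are credited where they occur.

Both theorems are trivial in finite dimensions, so assume $\dim X=\infty$.

## 2. Uniform constants

For a finite-dimensional $E\subset X$, choose finitely many norm-one functionals $f_i$ with $\|e\|\le2\max_i|f_i(e)|$ on $E$, and put $E^\sharp=\bigcap_i\ker f_i$. This subspace has finite codimension, and
$$\|e\|\le2\|e+z\|,\qquad \|z\|\le3\|e+z\|\qquad(e\in E,\ z\in E^\sharp).\tag{1}$$

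The next lemma is the gliding hump argument of Davis, Dean and Singer [4].

**Lemma 1.**

- (i) *Under the hypothesis of Theorem A(2), there are a finite-codimensional $X_0\subset X$ and $C\ge1$ such that every bilinear form $b$ on a finite-dimensional subspace of $X_0$ extends to $X$ with norm at most $C\|b\|$.*
- (ii) *Under (d), there are a finite-codimensional $X_0\subset X$ and $\lambda\ge1$ such that every finite-dimensional subspace of $X_0$ is the range of a projection on $X$ of norm at most $\lambda$.*

*Proof.* Suppose the conclusion fails. Choose successively finite-dimensional spaces
$$E_k\subset\bigcap_{j<k}(E_1+\dots+E_j)^\sharp$$
such that $E_k$ violates it with constant $k$. Let $Y$ be their closed span. By (1), the partial sum projections have norm at most 2, so the coordinate projections $\pi_k:Y\to E_k$ have norm at most 4.

In case (i), the open mapping theorem gives $C_Y$ such that every bilinear form on $Y$ has an extension with at most $C_Y$ times its norm. Applying this to $b(\pi_k\cdot,\pi_k\cdot)$ extends any form $b$ on $E_k$ with norm at most $16C_Y\|b\|$.

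In case (ii), the formula $f(Qx)=\Phi(f\circ\pi_k)(x)$, for $f\in E_k^*$, defines a projection $Q$ of $X$ onto $E_k$ with $\|Q\|\le4\|\Phi\|$.

Either bound is a contradiction for large $k$. ∎

## 3. Proof of Theorem A(2)

We need Yurinskii's variance bound and the following form of Kashin's theorem [9], for which we give the volume argument originating with Szarek.

**Lemma 2.** *In any normed space, $\operatorname{Var}\|\sum\varepsilon_jx_j\|\le\sum\|x_j\|^2$.*

*Proof.* Reveal the signs one at a time. Changing $\varepsilon_j$ changes the norm by at most $2\|x_j\|$, so the $j$th martingale difference has modulus at most $\|x_j\|$. Martingale differences are orthogonal. ∎

**Lemma 3.** *For every $m$ there is a subspace $K_m\subset\mathbb K^m$, spanned by real vectors, with $\dim K_m\ge m/3$ and $\|a\|_1\ge\sqrt m\,|a|/100$ for all $a\in K_m$.*

*Proof.* The case $m=1$ is trivial. Let $m\ge2$ and $k=\lfloor m/2\rfloor$, and work first over $\mathbb R$. The unit ball $B_1^m$ of $\ell_1^m$ has volume $2^m/m!$, and the Euclidean ball $B_2^m$ contains a cube of volume $(2/\sqrt m)^m$. So for $\omega$ uniform on the sphere, comparing volumes of cones gives
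$$\mathbb P\Big(\|\omega\|_1\le\frac{\sqrt m}{32}\Big)\le\frac{\operatorname{vol}\big(\frac{\sqrt m}{32}B_1^m\big)}{\operatorname{vol}B_2^m}\le\Big(\frac e{32}\Big)^m.$$
The unit sphere of $\mathbb R^k\subset\mathbb R^m$ has a $1/64$-net with at most $129^k$ points. Since $\sqrt{129}\,e/32<1$, a random rotation $U$ satisfies $\|U\theta\|_1>\sqrt m/32$ on the whole net with positive probability. Fix such a $U$. As $\|\cdot\|_1$ is $\sqrt m$-Lipschitz, $\|a\|_1\ge\sqrt m|a|/64$ on $U\mathbb R^k$. Passing to the complex span costs at most a factor $\sqrt2$. ∎

Take $X_0$ and $C$ from Lemma 1(i). Let $\tau_n$ be the best constant in the type 2 inequality for $n$ vectors of $X_0$. The sequence $(\tau_n)$ is finite and nondecreasing, and $\tau_1=1$.

**Proposition.** *Let $N\ge2$ and $H=\sum_{i\le N}1/i$. There is $D_N\ge0$, independent of $n$, such that*
$$\tau_{Nn}\le 600^2\,CH^2\,\tau_n+D_N\qquad(n\ge1).\tag{2}$$

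*Proof.* Take $Nn$ vectors $x_j\in X_0$ with $\sum\|x_j\|^2\le1$. Split the indices into $N$ blocks $I_i$ of size $n$, and put
$$y_i=\sum_{j\in I_i}\varepsilon_jx_j,\qquad \sigma_i^2=\sum_{j\in I_i}\|x_j\|^2,\qquad S=\mathbb E\Big\|\sum_iy_i\Big\|.$$
Define the random operator $u:\ell_2^N\to X_0$ by $ua=\sum a_iy_i$. The definition of $\tau_n$ and Lemma 2 give
$$\mathbb E\|u\|^2\le\sum_i\mathbb E\|y_i\|^2\le\tau_n^2,\qquad \operatorname{Var}\|ua\|\le\max_i|a_i|^2.\tag{3}$$
The idea of combining random blocks with concentration comes from Amir and Milman [1]. We shall bound $u$ from below on some $K_m$, and then extend the scalar product from its image.

*Step 1: a lower bound in the mean.* For each choice of the signs, let $\varphi$ be a norm-one functional with $\varphi(\sum y_i)=\|\sum y_i\|$. Put $w_i=|\mathbb E\varphi(y_i)|$, so that $\sum w_i\ge S$. The $y_i$ are independent and symmetric, so changing the signs of the $a_i$ does not change $\mathbb E\|ua\|$. Hence
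$$\mathbb E\|ua\|\ge\max_{\pm}\Big|\sum_i\pm a_i\,\mathbb E\varphi(y_i)\Big|\ge\frac12\sum_iw_i|a_i|.$$
Order the blocks so that $w_1\ge\dots\ge w_N$. Since $\sum w_i\ge S$, some $m\le N$ satisfies $w_m\ge S/(Hm)$. Regard $K_m$ as supported on the first $m$ coordinates. By Lemma 3,
$$\mathbb E\|ua\|\ge\frac{S}{200H\sqrt m}\qquad(a\in K_m,\ |a|=1).$$

*Step 2: a uniform lower bound.* Let $\rho=\min\{\|ua\|:a\in K_m,\ |a|=1\}$. Fix, once for each $m$, a finite $m^{-1/2}$-net $\mathcal N_m$ in the unit sphere of $K_m$. Then
$$\rho\ge\frac S{200H\sqrt m}-\sum_{a\in\mathcal N_m}\big|\,\|ua\|-\mathbb E\|ua\|\,\big|-\frac{\|u\|}{\sqrt m}.$$
Put $D=\max_{k\le N}\sqrt k\,\#\mathcal N_k$, which depends only on $N$. Taking expectations and using (3),
$$\sqrt m\;\mathbb E\rho\ge\frac S{200H}-D-\tau_n.\tag{4}$$

*Step 3: an upper bound from the extension property.* Let $P$ be the $m\times m$ matrix of the orthogonal projection onto $K_m$. It is real and symmetric. Fix signs for which $\rho>0$. The bilinear form
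$$b(ua,ua')=\rho^2\sum_i a_ia_i'\qquad(a,a'\in K_m)$$
has norm at most 1 on $uK_m$, so it has an extension $\tilde b$ to $X$ of norm at most $C$. Since $PP^{\mathsf T}=P$,
$$\rho^2\dim K_m=\sum_{i\le m}\tilde b(uP\delta_i,uP\delta_i)=\sum_{i\le m}\tilde b(y_i,uP\delta_i)\le C\sum_{i\le m}\|y_i\|\,\|uP\delta_i\|.$$
The inequality between the outer terms also holds when $\rho=0$.

Each $uP\delta_i=\sum_lP_{li}y_l$ is a random-sign sum of at most $Nn$ vectors, and $\sum_iP_{li}^2\le1$. Therefore
$$\sum_{i\le m}\mathbb E\|uP\delta_i\|^2\le\tau_{Nn}^2\sum_{i,l}P_{li}^2\sigma_l^2\le\tau_{Nn}^2.$$
Cauchy–Schwarz and (3) now give
$$m(\mathbb E\rho)^2\le3C\tau_n\tau_{Nn}.\tag{5}$$

*Step 4: comparison.* By (3), $(\mathbb E\|\sum\varepsilon_jx_j\|^2)^{1/2}\le S+1$. Combine (4) and (5), use $\tau_n\le\sqrt{C\tau_n\tau_{Nn}}$, and take the supremum over $(x_j)$. This gives
$$\tau_{Nn}\le600H\sqrt{C\tau_n\tau_{Nn}}+200HD+1.$$
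The first term on the right is at most $\frac12\tau_{Nn}+\frac12600^2CH^2\tau_n$, and (2) follows. ∎

**End of the proof.** Put $L=600^2CH^2\ge2$. By (2), $\tau_{Nn}+D_N\le L(\tau_n+D_N)$, so $\tau_{N^k}\le(1+D_N)L^k$. Since $\log L/\log N\to0$ as $N\to\infty$, monotonicity gives
$$\tau_n=O(n^\alpha)\quad\text{for every }\alpha>0.$$

Let $1\le p<2$ and $\sum\|x_j\|^p\le1$, with $x_j\in X_0$ arranged by decreasing norm. Then $\|x_j\|\le j^{-1/p}$. Splitting the indices into the ranges $2^k\le j<2^{k+1}$ gives
$$\Big(\mathbb E\Big\|\sum\varepsilon_jx_j\Big\|^2\Big)^{1/2}\le\sum_{k\ge0}\tau_{2^k}\,2^{k(1/2-1/p)}<\infty.$$
Thus $X_0$ has type $p$. So does $X$, which is the direct sum of $X_0$ and a finite-dimensional space.

Finally, uniform copies of $\ell_p^n$ and type $q\in(p,2)$ would force $n^{1/p}=O(n^{1/q})$, which is false. ∎

## 4. Proof of Theorem A(1)

We apply the Gaussian averaging of Kwapień and Maurey directly to tensors, so no factorization theorem is needed. Let $X$ have type 2 with constant $\tau$, and let $b$ be a bilinear form on a subspace $Y$, viewed as a linear functional on $Y\otimes Y$. It suffices to prove
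$$|b(z)|\le\tau^2\|b\|\sum_{i=1}^n\|x_i\|\,\|y_i\|\tag{6}$$
whenever $z=\sum_{i\le n}x_i\otimes y_i$ belongs to $Y\otimes Y$, with $x_i,y_i\in X$. Hahn–Banach then extends $b$ to $X\otimes X$ with the projective norm.

Discard zero terms and rescale so that $\|x_i\|=\|y_i\|$. For $a\in\mathbb K^n$ put $ua=\sum a_ix_i$ and $va=\sum\bar a_iy_i$. Let $g$ be a standard Gaussian vector in $\mathbb K^n$. For a subspace $W\subset\mathbb K^n$ with orthogonal projection $Q$ and any orthonormal basis $(f_j)$, put
$$z_W=\mathbb E\,(uQg\otimes vQg)=\sum_juf_j\otimes vf_j.$$

Since $z_{\mathbb K^n}=z$, we may choose $W$ of least dimension with $z_W=z$. Then $u$ and $v$ are injective on $W$, because a unit vector killed by either could be included in the basis and then dropped. So both families $(uf_j)$ and $(vf_j)$ are linearly independent. Applying their biorthogonal functionals to one factor of $z\in Y\otimes Y$ shows that both families lie in $Y$. Hence
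$$|b(z)|=|\mathbb E\,b(uQg,vQg)|\le\|b\|\,(\mathbb E\|uQg\|^2)^{1/2}(\mathbb E\|vQg\|^2)^{1/2}.$$

Since $Qg=\mathbb E[g\mid Qg]$, and $(g_i)$ has the same law as $(\varepsilon_ig_i)$, Jensen's inequality and type 2 give
$$\mathbb E\|uQg\|^2\le\mathbb E\|ug\|^2\le\tau^2\sum\|x_i\|^2.$$
The same bound holds for $v$, and (6) follows. ∎

## 5. Proof of Theorem B

Under (a), every subspace is the range of a bounded projection, which gives (b) and (c).

Suppose $\Psi$ is an Aron–Berner extension for $Y\ne0$. Choose $y_0\in Y$ and $f_0\in Y^*$ with $f_0(y_0)=1$. Then $\Phi f=\Psi(f\otimes f_0)(\cdot,y_0)$ is as required in (d), so (b) implies (d).

Under (c), put $(\Phi f)(x)=\lim_G f(r_Gx)$, along an ultrafilter refining the inclusion order on finite-dimensional subspaces. So (c) implies (d).

It remains to prove that (d) implies (a). Take $X_0$ and $\lambda$ from Lemma 1(ii), and put $\Lambda=3\lambda$. We use complementation only through the graph argument of [11], in the following form.

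**Lemma 4.** *Let $E\subset X_0$ and $F\subset X_0\cap E^\sharp$ be finite-dimensional. For every $T:E\to F$ there is $B:F\to E$ with*
$$\|B\|\le\Lambda,\qquad\|T-TBT\|\le\Lambda.$$

*Proof.* A projection of norm at most $\lambda$ onto $\{x+Tx:x\in E\}$ has the form $R+TR$, where $R:X\to E$ and $R(x+Tx)=x$ for $x\in E$. By (1), $\|R\|\le2\lambda$ and $\|TR\|\le3\lambda$. Put $B=R|_F$. Then $R|_E=I-BT$, so $T-TBT=TR|_E$. ∎

We also need a form of the Dvoretzky–Rogers lemma [5].

**Lemma 5.** *Every normed space $F$ of dimension $M=8N^3$ admits unit vectors $h_1,\dots,h_N$ and an operator $v:F\to\ell_2^N$ with $\|v\|\le2$ and $vh_j=\delta_j$.*

*Proof.* Choose a contraction $w:F\to\ell_2^M$ maximizing $|\det w|$ in fixed bases. Let $Q$ be an orthogonal projection with kernel of dimension $k<M$, and put $q=\|Qw\|>0$. For $0\le s\le1$, the operator $(1-s)w+sQw/q$ is a contraction. By maximality,
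$$(1-s)^k(1-s+s/q)^{M-k}\le1.$$
Differentiating at $s=0$ gives $q\ge1-k/M$.

We can therefore choose unit vectors $h_1,\dots,h_N$ successively so that each $wh_j$ is at distance at least $1-N/M$ from the span of its predecessors. As $|wh_j|\le1$, the Gram matrix of $(wh_j)$ differs from the identity by at most $\sqrt{2N/M}=1/(2N)$ in each entry. Hence $|\sum a_jwh_j|\ge|a|/2$. Let $v$ be $w$, followed by the orthogonal projection onto the span of the $wh_j$, followed by the map $wh_j\mapsto\delta_j$. ∎

**Step 1: Euclidean subspaces.** Put $\kappa=32\Lambda^2$. We show that *every finite-codimensional $Z\subset X_0$ contains, for every $n$, a subspace $\kappa$-isomorphic to $\ell_2^n$.*

For large $N$, take subspaces $E\subset Z$ and $F\subset Z\cap E^\sharp$ of dimension $8N^3$. Apply Lemma 5 to $F$ to obtain $v$ and $(h_j)$. Apply it also to $E^*$ and transpose. This gives unit functionals $\psi_1,\dots,\psi_N\in E^*$ and an operator $u:\ell_2^N\to E$ with
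$$\|u\|\le2,\qquad\psi_j(ua)=a_j.$$
Put $t=1/(2\Lambda)$ and $Tx=t\sum_j\psi_j(x)h_j$. Take $B$ from Lemma 4, and consider the $N\times N$ matrix
$$J=v(T-TBT)u.$$
It satisfies
$$|Ja|\le2\Lambda\|ua\|\le4\Lambda|a|.\tag{7}$$
Its diagonal entries are bounded away from zero:
$$|J_{jj}|=|t-t^2\psi_j(Bh_j)|\ge t-t^2\Lambda=\frac1{4\Lambda}.$$
Its singular values $s_1\ge\dots\ge s_N$ therefore satisfy
$$\frac N{16\Lambda^2}\le\sum_js_j^2\le16\Lambda^2n+Ns_n^2.$$
For $N$ large this gives $s_n\ge1/(8\Lambda)$. Thus $|Ja|\ge|a|/(8\Lambda)$ on some $n$-dimensional subspace. On that subspace, (7) yields
$$\frac{|a|}{16\Lambda^2}\le\|ua\|\le2|a|,$$
as required.

**Step 2: all finite-dimensional subspaces are uniformly Euclidean.** This step follows [11]. Let $E\subset X_0$ be finite-dimensional. Choose a Hilbert norm $|\cdot|_E$ satisfying
$$\|x\|\le|x|_E\le d\|x\|$$
with $d$ as small as possible. Put $t=1/(2\Lambda\kappa)$. Step 1 provides an operator $T:E\to X_0\cap E^\sharp$ with
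$$t|x|_E\le\|Tx\|\le\kappa t|x|_E.$$
Take $B$ from Lemma 4 with $F=TE$, and put $A=I-BT$. Then
$$|Ax|_E\le t^{-1}\|TAx\|\le2\Lambda^2\kappa\|x\|,\qquad\|BTx\|\le\tfrac12|x|_E.$$
Since $x=Ax+BTx$,
$$\|x\|^2\le2|Ax|_E^2+\tfrac12|x|_E^2\le\big(8\Lambda^4\kappa^2+\tfrac12d^2\big)\|x\|^2.$$
The middle expression is the square of a Hilbert norm. Minimality gives $d^2\le8\Lambda^4\kappa^2+d^2/2$, so $d\le4\Lambda^2\kappa=128\Lambda^4$.

**Step 3: the limit.** Take the limit of $|x|_E$ along an ultrafilter refining the inclusion order on the finite-dimensional subspaces of $X_0$. It is an equivalent norm on $X_0$ satisfying the parallelogram law. Hence $X_0$ is isomorphic to a Hilbert space, and so is $X$, since $X_0$ has finite codimension. ∎

## 6. Remarks

**The complemented subspace theorem.** If every subspace of $X$ is complemented, then (d) holds. So Sections 2 and 5 contain a complete proof of the Lindenstrauss–Tzafriri theorem. Our intermediate bound is $O(\lambda^4)$, whereas Dvoretzky's theorem gives $O(\lambda^2)$ [8]. This does not affect Theorem B.

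**Weak type 2.** A separate result, [3, Proposition 3], states that under the hypothesis of Theorem A(2), operators from subspaces of $X$ into $\ell_2^n$ extend with a uniform constant. This implies weak type 2 as defined there. It is not used above, but it follows quickly from Lemma 1 if one allows Dvoretzky's theorem, in the form that every infinite-dimensional Banach space contains 2-isomorphic copies of every $\ell_2^n$.

Let $E\subset X_0$ be finite-dimensional and $T:E\to\ell_2^n$. Choose $u:\ell_2^n\to X_0\cap E^\sharp$ with $|a|\le\|ua\|\le2|a|$. By (1), the form $b(e+ua,e'+ua')=\sum_i(Te)_ia_i'$ has norm at most $6\|T\|$. If $\tilde b$ is its extension from Lemma 1, then $x\mapsto(\tilde b(x,u\delta_i))_i$ extends $T$ with norm at most $12C\|T\|$. Compactness gives the same bound for all subspaces of $X_0$. For general $E\subset X$, first extend $T|_{E\cap X_0}$. The remaining operator on $E$ has rank at most $k=\operatorname{codim}X_0$, so Hahn–Banach extends it at the cost of a factor $\sqrt k$.
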